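\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\pn}{{\mathbb{P}^{n}}}
\newcommand{\tpn}{{\rm T}\mathbb{P}^{n}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\iz}{\mathcal{I}_{Z}}
\newcommand{\sF}{{\mathscr{F}}}
\newcommand{\dd}{\mathcal{D}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{mcor}{Corollary}
\theoremstyle{definition}
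\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exem}[teo]{Example}

\title{Moduli of Distributions and the Initial Degree of Singular Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the singular scheme of a codimension one distribution of degree $d$ on $\pn$ lies on no hypersurface of degree at most $d$. This answers a question of Corr\^ea, Jardim and Muniz, and makes their description of moduli of distributions by linear syzygies unconditional. The underlying vanishing theorem holds on all smooth projective varieties, in any characteristic. We also settle the question in every codimension $q$: the statement is true exactly for $q=1$ and $q=n-1$. For the other values of $q$ it fails even for foliations, and we replace it by a lower bound which is linear in $d$.
\end{abstract}

\maketitle
\tableofcontents

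\section{Introduction}

The idea of recovering a differential equation on projective space from its singularities was developed by G\'omez-Mont and Kempf \cite{GK}, and by Campillo and Olivares \cite{CO}, who brought in the syzygies of the singular scheme. Their work concerns foliations by curves. Distributions of higher rank were later treated by Araujo and Corr\^ea \cite{AC}.

Moduli spaces give a natural setting for this idea. Let $X$ be a smooth projective variety of dimension $n\geq2$ over an algebraically closed field $\kappa$. Calvo-Andrade, Corr\^ea and Jardim \cite{CCJ} introduced the moduli scheme $\dd(X)$ of codimension one distributions on $X$, and Corr\^ea, Jardim and Muniz \cite[Theorem A]{CJM} showed that $\sF\mapsto\sing(\sF)$ is a morphism $\Sigma$ to the Hilbert scheme. They described its fibers when $\Pic(X)\simeq\mathbb{Z}$. For distributions of degree $d$ on $\pn$ they computed the fiber over $Z$ from the linear syzygies of the homogeneous ideal $I(Z)\subset R=\kappa[x_0,\dots,x_n]$, under the hypothesis that $Z$ lies on no hypersurface of degree at most $d$.

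They asked whether this hypothesis can fail \cite[Remark 4.4]{CJM}. It is known to hold if $Z$ is finite, if the tangent sheaf splits, or if $(n,d)=(3,1)$, see \cite[Section 4]{CJM}. Galeano, Jardim and Muniz \cite{GJM} obtained the case $(n,d)=(3,2)$ from a classification, and posed the question again. Muniz \cite[Section 3]{Mu} posed it for distributions of any codimension.

Let $\alpha(Z)$ denote the least degree of a hypersurface containing the scheme $Z$. Our first result answers the question of \cite{CJM} and removes both hypotheses from their theorem.

\begin{thmintro}\label{thmA}
Let $X$ be a smooth projective variety over an algebraically closed field $\kappa$.
\begin{enumerate}
\item If $X=\pn$, the singular scheme $Z$ of every codimension one distribution of degree $d$ satisfies
\[
\alpha(Z)=d+1 .
\]
If $Z\neq\emptyset$, which is automatic for $d\geq1$, then the codimension one distributions of all degrees with singular scheme $Z$ form an open subscheme of the projective space of linear syzygies $\pp\left(\Tor_1^R(I(Z),\kappa)_{d+2}\right)$.
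\item For arbitrary $X$, there is a coherent sheaf $\mathcal{Q}$ on $\Pic(X)\times\Hilb(X)$ such that $\dd(X)$ is an open subscheme of $\Proj\Sym\mathcal{Q}$, the projection being $\sF\mapsto(\det N_\sF,\sing(\sF))$. The fiber of $\dd(X)$ over $(L,Z)$ is an open subscheme of $\pp\left(H^0(\Omega^1_X\otimes L\otimes\iz)\right)$.
\end{enumerate}
\end{thmintro}

The proof is divided among Corollary \ref{cor:codim1}, Theorem \ref{thm:moduli} and Corollary \ref{cor:fiber}. The main point is item (i). Item (ii) uses standard representability arguments, and gives a scheme-theoretic form of the embedding asked for in \cite[Remark 3.4]{CJM}. Together they decide which schemes are singular schemes.

\begin{mcor}\label{mcor}
The degree of a codimension one distribution on $\pn$ is determined by its singular scheme. A nonempty closed subscheme $Z\subset\pn$ of codimension at least two is the singular scheme of such a distribution if and only if it is the zero scheme of $\sum F_i\,dx_i$ for a general relation $\sum x_iF_i=0$ with $F_0,\dots,F_n\in I(Z)_{\alpha(Z)}$.
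\end{mcor}

The normal sheaf of a codimension one distribution on $\pn$ is $N_\sF=\iz(d+2)$, so item (i) is a statement about sections of $N_\sF(-2)$. In this form it extends to all varieties and all codimensions.

\begin{thmintro}\label{thmB}
Let $\sF$ be a distribution of any codimension on a smooth projective variety $X$, and let $\oo_X(1)$ be very ample. Then $H^0(N_\sF(-2))=0$, unless $(X,\oo_X(1))\simeq(\pn,\oo_\pn(1))$ with $n$ odd and $\sF$ is a contact distribution.
\end{thmintro}

The twist is optimal, since $N_\sF(-1)$ is globally generated when $X=\pn$. The proof is a computation of Chern numbers on the blow-up of the singular scheme, and it needs no information about the dimension or the structure of that scheme. On complex projective space, the identity that we use also follows from the relations among the degrees of the Gauss map found by Fassarella and Pereira \cite[Theorem 1]{FP}.

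In higher codimension the normal sheaf is no longer a twist of $\iz$, and the answer to Muniz's question depends on the codimension.

\begin{thmintro}\label{thmC}
Let $1\leq q\leq n-1$ and $r=\min\{q,n-q\}$. Write $d$ and $Z$ for the degree and the singular scheme of a codimension $q$ distribution on $\pn$.
\begin{enumerate}
\item If $r=1$, then $\alpha(Z)=d+1$ for every distribution.
\item If $r\geq2$, there are foliations of arbitrarily large degree with $\alpha(Z)\leq\frac23d+n$. If moreover $n\geq4r-4$, there are distributions of arbitrarily large degree with $\alpha(Z)\leq\lceil(d+1)/r\rceil$.
\item Every distribution satisfies $\alpha(Z)\geq(24r)^{-r-1}(d+1)$.
\end{enumerate}
\end{thmintro}

Thus $\alpha(Z)>d$ holds for all codimension $q$ distributions if and only if $q\in\{1,n-1\}$. Item (iii) has the right order of growth in $d$, and its constant does not depend on $n$. We do not determine the best constant when $r\geq2$. It is at most $1/r$ by item (ii), and we obtain the optimal bound only for split tangent sheaves, see Proposition \ref{prop:split} and Remark \ref{rem:sharp}. Theorem \ref{thmC} is proved in Section \ref{sec:higher}. Item (iii) rests on a quantitative version, given in Appendix \ref{apdx}, of Tango's argument \cite{Ta} on morphisms from $\pn$ to Grassmannians.

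\section{Distributions and Their Singular Schemes}\label{sec:prelim}

Throughout, $\kappa$ is algebraically closed of any characteristic, varieties are integral, and $X$ is a smooth projective variety of dimension $n\geq2$. We write $\pp(W)$ for the space of lines in a vector space $W$.

A \emph{distribution} $\sF$ of codimension $q$ on $X$, where $1\leq q\leq n-1$, is an exact sequence
\[
0\longrightarrow T_\sF\longrightarrow TX\longrightarrow N_\sF\longrightarrow0
\]
with $N_\sF$ torsion free of rank $q$. The sheaf $T_\sF$ is reflexive of rank $k:=n-q$. If it is closed under the Lie bracket, $\sF$ is a \emph{foliation}. Taking determinants produces a section
\[
\omega\in H^0(\Omega^q_X\otimes\det N_\sF)=H^0\big(\textstyle\bigwedge^kTX\otimes\det T_\sF^\vee\big)
\]
without zeros in codimension one. Its zero scheme is the \emph{singular scheme} $Z=\sing(\sF)$. If $q=1$, then $N_\sF=\iz\otimes\det N_\sF$.

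On $\pn$ the \emph{degree} $d\geq0$ of $\sF$ is defined by $\det N_\sF=\oo_\pn(d+q+1)$. By the Euler sequence,
\begin{equation}\label{eq:form}
\omega=\sum_{|I|=q}F_I\,dx_I,\qquad \deg F_I=d+1,\qquad \iota_{\rm rad}\,\omega=0,
\end{equation}
where ${\rm rad}=\sum x_i\partial/\partial x_i$, and the forms $F_I$ generate the sheaf $\iz$. A \emph{contact distribution} on $\pn$ is one with $q=1$, $d=0$ and $Z=\emptyset$. These correspond to nondegenerate alternating forms on $\kappa^{n+1}$, so they exist exactly when $n$ is odd. They satisfy $N_\sF(-2)\simeq\oo_\pn$.

\begin{defi}
The \emph{initial degree} $\alpha(Z)$ of a closed subscheme $Z\subset\pn$ is the least integer $a\geq1$ such that $I(Z)_a=H^0(\iz(a))$ is nonzero. In particular $\alpha(\emptyset)=1$.
\end{defi}

By \eqref{eq:form}, every distribution of degree $d$ on $\pn$ satisfies
\begin{equation}\label{eq:upper}
\alpha(Z)\leq d+1 .
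\end{equation}

We will repeatedly use the following fact, valid in any characteristic \cite[Example 12.1.7]{Fu}. On a projective variety, possibly singular, a product of Chern classes of globally generated vector bundles has nonnegative degree on every effective cycle of the appropriate dimension.

\section{Sections of the Normal Sheaf}\label{sec:vanishing}

In this section we prove Theorem \ref{thmB}. We start with a general statement on vector bundles whose rank equals the dimension of the base.

\begin{lema}\label{lem:key}
Let $\mathcal{E}$ be a globally generated vector bundle of rank $n$ on $X$ with $\int_Xc_n(\mathcal{E})>0$.
\begin{enumerate}
\item Let $\mathcal{I}\neq0$ be an ideal sheaf and $L$ a line bundle. If $\mathcal{I}\otimes L$ is a quotient of $\mathcal{E}^\vee$, then $H^0(\mathcal{I}^m\otimes L^{\otimes m})=0$ for all $m\geq1$.
\item No torsion free quotient of $\mathcal{E}^\vee$ has a nonzero global section.
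\end{enumerate}
\end{lema}

\begin{proof}
Let $\pi\colon Y\to X$ be the blow-up of $\mathcal{I}$. The line bundle $M=(\mathcal{I}\cdot\oo_Y)\otimes\pi^*L$ is a quotient of $\pi^*\mathcal{E}^\vee$. Dualizing, we get an exact sequence of vector bundles
\[
0\longrightarrow M^\vee\longrightarrow\pi^*\mathcal{E}\longrightarrow\mathcal{G}\longrightarrow0,
\]
in which $\mathcal{G}$ is globally generated of rank $n-1$. A nonzero section of $\mathcal{I}^m\otimes L^{\otimes m}$ pulls back to a nonzero section of $M^{\otimes m}$. Let $D\geq0$ be its divisor. The Whitney formula gives
\[
0<m\int_Xc_n(\mathcal{E})=-m\int_Yc_1(M)\,c_{n-1}(\mathcal{G})=-\int_Dc_{n-1}(\mathcal{G})\leq0 .
\]
This contradiction proves (i).

Now let $s$ be a nonzero section of a torsion free quotient $N$ of $\mathcal{E}^\vee$. Choose a linear form $\lambda$ on the generic stalk of $N$, over the function field $\kappa(X)$, with $\lambda(s)=1$. Then $\lambda(N)\subset\kappa(X)$ is a torsion free quotient of $\mathcal{E}^\vee$ of rank one with a nonzero section. Since $X$ is smooth, it has the form $\mathcal{I}\otimes L$, and this contradicts (i).
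\end{proof}

If $\oo_X(1)$ is very ample and embeds $X$ in $\pp^N$, then $\Omega^1_X(2)$ is a quotient of $\Omega^1_{\pp^N}(2)|_X$, hence globally generated. Next we determine when its top Chern number is positive.

\begin{lema}\label{lem:cn}
If $\oo_X(1)$ is very ample, then $\int_Xc_n(\Omega_X^1(2))>0$ unless $n$ is odd and $(X,\oo_X(1))\simeq(\pn,\oo_\pn(1))$.
\end{lema}

\begin{proof}
Let $V=H^0(\oo_X(1))$ and $h=c_1(\oo_X(1))$. The bundle of principal parts
\[
0\longrightarrow\Omega^1_X(1)\longrightarrow\mathcal{P}\longrightarrow\oo_X(1)\longrightarrow0
\]
is a quotient of $V\otimes\oo_X$, and $c_i(\mathcal{P})=c_i(\Omega^1_X(1))+h\,c_{i-1}(\Omega^1_X(1))$. Grouping consecutive terms, we find
\[
c_n(\Omega^1_X(2))=\sum_{i=0}^nh^ic_{n-i}(\Omega^1_X(1))=\sum_{0\leq2j\leq n}h^{2j}c_{n-2j}(\mathcal{P}).
\]
All summands on the right have nonnegative degree. If $n$ is even, the last one is $h^n$, which has positive degree. If $n$ is odd, the last one is $h^{n-1}c_1(\mathcal{P})$. Suppose that it has degree zero. Then the globally generated line bundle $\det\mathcal{P}$ is trivial, so the morphism from $X$ to a Grassmannian defined by $V\otimes\oo_X\to\mathcal{P}$ is constant. The kernel of this surjection is therefore $V'\otimes\oo_X$ for a subspace $V'\subset V$. The elements of $V'$ map to zero in $\oo_X(1)$, so $V'=0$. Hence $\dim V=n+1$, and $\oo_X(1)$ embeds $X$ onto $\pn$.
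\end{proof}

The following statement contains Theorem \ref{thmB}.

\begin{teo}\label{thm:vanishing}
Let $\oo_X(1)$ be very ample and let $\sF$ be a distribution on $X$, other than a contact distribution on $(\pn,\oo_\pn(1))$. Then $H^0(N_\sF(-2))=0$. If $\sF$ has codimension one and $N_\sF=\iz\otimes L$, then more generally
\[
H^0\big(\iz^m\otimes L^{\otimes m}(-2m)\big)=0\quad\text{for all }m\geq1 .
\]
\end{teo}

\begin{proof}
Assume first that $\sF$ has codimension one. The sheaf $\iz\otimes L(-2)$ is a quotient of the dual of $\Omega^1_X(2)$. By Lemmata \ref{lem:key} and \ref{lem:cn}, we only have to treat $(\pn,\oo_\pn(1))$ with $n$ odd.

Let $d$ be the degree of $\sF$ and suppose that $H^0(\iz^m(md))\neq0$. Let $\pi\colon Y\to\pn$ be the blow-up of $Z$, let $\mathcal{L}=(\iz\cdot\oo_Y)\otimes\pi^*\oo_\pn(d+1)$, and write $\ell=c_1(\mathcal{L})$ and $h=c_1(\pi^*\oo_\pn(1))$. Then $m(\ell-h)$ is the class of an effective divisor, possibly zero. The surjection $\pi^*(\tpn(-1))\to\mathcal{L}$ shows that $\mathcal{L}$ is globally generated, and that $\pi^*(\Omega^1_\pn(1))\otimes\mathcal{L}$ has a nowhere vanishing section. The $i$-th Chern class of $\pi^*(\Omega^1_\pn(1))$ is $(-h)^i$. As $n$ is odd,
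\[
0=\int_Y\sum_{i=0}^n(-h)^i\ell^{n-i}=\sum_{j=0}^{(n-1)/2}\int_Y(\ell-h)\,h^{2j}\ell^{n-1-2j}.
\]
Every summand on the right is nonnegative, so all of them vanish. The last one equals $d$, because a general line misses $Z$. Thus $d=0$. Now $H^0(\iz^m)\neq0$ forces $Z=\emptyset$, and $\sF$ is a contact distribution.

Assume next that $\sF$ has codimension $q\geq2$, and let $s$ be a nonzero section of $N_\sF(-2)$. Let $\Lambda$ be the set of $\kappa(X)$-linear forms $\lambda$ on the generic stalk of $N_\sF(-2)$ with $\lambda(s)=1$. For $\lambda\in\Lambda$, the sheaf $\lambda(N_\sF(-2))\subset\kappa(X)$ is a torsion free quotient of $TX(-2)$ of rank one, and $1$ is a global section of it. By the first part of the proof this sheaf is isomorphic to $\oo_X$. It is then generated by the section $1$, that is, it equals $\oo_X$. Consequently $\Lambda$ lies in $\Hom(N_\sF(-2),\oo_X)$, which has finite dimension over $\kappa$. This is impossible, since $\Lambda$ is an affine space of dimension $q-1\geq1$ over $\kappa(X)$.
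\end{proof}

\begin{coro}\label{cor:codim1}
The singular scheme $Z$ of a codimension one distribution of degree $d$ on $\pn$ satisfies $\alpha(Z)=d+1$. If $d\geq1$, then $Z\neq\emptyset$ and $H^0(\iz^m(md))=0$ for all $m\geq1$.
\end{coro}

\begin{proof}
For $d=0$ this is \eqref{eq:upper}. For $d\geq1$, combine \eqref{eq:upper} with Theorem \ref{thm:vanishing}.
\end{proof}

\section{Moduli of Codimension One Distributions and Syzygies}\label{sec:moduli}

Let $S$ be a scheme of finite type over $\kappa$. A family of codimension one distributions over $S$ is a quotient $\mathbf{N}$ of the relative tangent sheaf $TX_S$ of $X\times S$ which is flat over $S$ and whose fibers are torsion free of rank one, see \cite[Section 2]{CJM}. The corresponding functor is represented by an open subscheme $\dd(X)$ of the Quot scheme of $TX$. It is the disjoint union of the schemes $\dd^P(X)$ of \cite{CCJ,CJM}, where $P$ is the Hilbert polynomial of the tangent sheaf.

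The next lemma is known, compare \cite[Lemma 6.13]{Ko} and the proof of \cite[Theorem 3.2]{CJM}. We recall the argument because we need the uniqueness statement.

\begin{lema}\label{lem:rankone}
Let $\mathbf{N}$ be a coherent sheaf on $X\times S$, flat over $S$, with torsion free fibers of rank one. Then $\mathbf{N}\simeq\mathcal{I}_{\mathbf{Z}}\otimes\mathbf{L}$, where $\mathbf{L}$ is a line bundle and $\mathbf{Z}$ is a flat family of subschemes of codimension at least two. Any isomorphism $\mathcal{I}_{\mathbf{Z}}\otimes\mathbf{L}\simeq\mathcal{I}_{\mathbf{Z}'}\otimes\mathbf{L}'$ between two such sheaves extends uniquely to an isomorphism $\mathbf{L}\simeq\mathbf{L}'$, and then $\mathbf{Z}=\mathbf{Z}'$.
\end{lema}

\begin{proof}
Let $j\colon U\hookrightarrow X\times S$ be an open subset whose complement has codimension at least two in each fiber. Then $\oo_{X\times S}$ has depth at least two along the complement, so $j_*j^*\mathbf{L}=\mathbf{L}$ for every line bundle $\mathbf{L}$. Taking $U$ to be the complement of $\mathbf{Z}\cup\mathbf{Z}'$ gives the last assertion.

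Since $X$ is smooth and $\mathbf{N}$ is flat, $\mathbf{N}$ locally has finite free resolutions, and $\mathbf{L}=\det\mathbf{N}$ is defined. By flatness, $\mathbf{N}$ is locally free wherever its fibers are. Taking $U$ to be this locus, we extend the canonical isomorphism $\mathbf{N}|_U\simeq\mathbf{L}|_U$ to a map $\mathbf{N}\to\mathbf{L}$. It is injective on each fiber, because the fibers are torsion free. By the local flatness criterion \cite[Lemma 2.3]{CJM}, it is injective with flat cokernel.
\end{proof}

Let $B\subset\Pic(X)\times\Hilb(X)$ be the open and closed subscheme of pairs $(L,Z)$ with $Z$ empty or of codimension at least two. On $X\times B$ we have a Poincar\'e line bundle $\mathcal{L}$ and the universal ideal sheaf $\mathcal{I}$. The sheaf $\Omega^1_X\otimes\mathcal{L}\otimes\mathcal{I}$ is flat over $B$. Hence, by \cite[7.7.6 and 7.7.9]{EGA}, there is a coherent sheaf $\mathcal{Q}$ on $B$ with isomorphisms
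\begin{equation}\label{eq:Q}
\Hom_S(g^*\mathcal{Q},\mathcal{M})\simeq\Hom_{X\times S}(TX_S,\ \mathcal{I}_S\otimes\mathcal{L}_S\otimes\mathcal{M}),
\end{equation}
functorial in $g\colon S\to B$ and in the quasi-coherent sheaf $\mathcal{M}$ on $S$. Here $\mathcal{I}_S$ and $\mathcal{L}_S$ are the pullbacks by $g$. We extend $\mathcal{Q}$ by zero to $\Pic(X)\times\Hilb(X)$. Altman and Kleiman \cite{AK} use the same device to describe the fibers of the Abel map.

\begin{teo}\label{thm:moduli}
The scheme $\dd(X)$ is isomorphic to an open subscheme of $\Proj\Sym\mathcal{Q}$, in such a way that the projection to $B$ sends $\sF$ to $(\det N_\sF,\sing(\sF))$. Its scheme-theoretic fiber over a closed point $(L,Z)$ is an open subscheme of $\pp(H^0(\Omega^1_X\otimes L\otimes\iz))$.
\end{teo}

\begin{proof}
An $S$-point of $\mathbf{P}=\Proj\Sym\mathcal{Q}$ is a morphism $g\colon S\to B$ with an invertible quotient $\mathcal{M}$ of $g^*\mathcal{Q}$. By \eqref{eq:Q}, this is a triple $(g,\mathcal{M},\omega)$, up to isomorphism of $\mathcal{M}$, where
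\[
\omega\colon TX_S\longrightarrow\mathcal{I}_S\otimes\mathcal{L}_S\otimes\mathcal{M}
\]
is nonzero on every fiber. The support of the cokernel of the universal $\omega$ has closed image in $\mathbf{P}$, since $X$ is proper. The complement $\mathbf{P}^\circ$ of this image represents the triples with $\omega$ surjective. Each of these is a family of distributions, so we get a morphism $\mathbf{P}^\circ\to\dd(X)$.

Conversely, let $TX_S\to\mathbf{N}$ be a family of distributions, and write $\mathbf{N}\simeq\mathcal{I}_{\mathbf{Z}}\otimes\mathbf{L}$ as in Lemma \ref{lem:rankone}. There is a unique $g\colon S\to B$ such that $\mathcal{I}_{\mathbf{Z}}=\mathcal{I}_S$ and $\mathbf{L}\simeq\mathcal{L}_S\otimes\mathcal{M}$ for a line bundle $\mathcal{M}$ on $S$. So the family comes from a triple. If two triples give isomorphic quotients, the last assertion of Lemma \ref{lem:rankone} shows that they have the same $g$ and differ by an isomorphism $\mathcal{L}_S\otimes\mathcal{M}\simeq\mathcal{L}_S\otimes\mathcal{M}'$. As $H^0(\oo_X)=\kappa$, it comes from an isomorphism $\mathcal{M}\simeq\mathcal{M}'$. Hence $\mathbf{P}^\circ\simeq\dd(X)$.

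Finally, \eqref{eq:Q} identifies the dual of the fiber of $\mathcal{Q}$ at $(L,Z)$ with $H^0(\Omega^1_X\otimes L\otimes\iz)$.
\end{proof}

\begin{rem}
We use the whole Hilbert scheme because, for general $X$, the Hilbert polynomial of $\sing(\sF)$ is only locally constant on $\dd^P(X)$. The first assertion of \cite[Theorem A]{CJM} has to be read in this sense. For instance, polarize $\pp^1\times\pp^1$ by $\oo(1,2)$. General foliations with tangent sheaves $\oo(-2,-1)$ and $\oo(-1,-3)$ both have $P(t)=2t(t-1)$, but their singular schemes have lengths $14$ and $18$.
\end{rem}

We now pass to $\pn$. The link between forms and syzygies is due to \cite[Proposition 4.5]{CJM} for $q=1$ and to \cite[Theorem A]{Mu} in general. Here is a short proof, valid in any characteristic.

\begin{lema}\label{lem:syz}
Let $Z\subset\pn$ be a closed subscheme and $1\leq q\leq n-1$. There is a natural surjection
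\[
H^0(\Omega^q_\pn(d+q+1)\otimes\iz)\longrightarrow\Tor^R_q(I(Z),\kappa)_{d+q+1},
\]
which is an isomorphism if and only if $I(Z)_d=0$.
\end{lema}

\begin{proof}
Let $V=R_1$. The target is the middle homology of the Koszul complex
\[
\textstyle\bigwedge^{q+1}V\otimes I(Z)_d\longrightarrow\bigwedge^{q}V\otimes I(Z)_{d+1}\longrightarrow\bigwedge^{q-1}V\otimes I(Z)_{d+2}.
\]
The bundle $\Omega^q_\pn(q)$ is the kernel of the map $\bigwedge^qV\otimes\oo_\pn\to\bigwedge^{q-1}V\otimes\oo_\pn(1)$, which has constant rank. Tensoring with $\iz(d+1)$ and taking sections identifies the source with the kernel of the second arrow. The first arrow vanishes exactly when $I(Z)_d=0$.
\end{proof}

\begin{coro}\label{cor:fiber}
Let $Z\neq\emptyset$ be the singular scheme of a codimension one distribution of degree $d$ on $\pn$. The fiber over $Z$ of $\Sigma\colon\dd(\pn)\to\Hilb(\pn)$ is an open subscheme of $\pp(\Tor_1^R(I(Z),\kappa)_{d+2})$.
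\end{coro}

\begin{proof}
By Corollary \ref{cor:codim1}, every distribution in the fiber has degree $\alpha(Z)-1=d$, and $I(Z)_d=0$. The scheme $\Pic(\pn)$ is discrete and reduced, so we conclude by Theorem \ref{thm:moduli} and Lemma \ref{lem:syz}.
\end{proof}

This completes the proof of Theorem \ref{thmA}. It also proves Corollary \ref{mcor}. Indeed, if $Z$ is a singular scheme, then the fiber is dense in the space of relations $\sum x_iF_i=0$ with $F_i\in I(Z)_{\alpha(Z)}$. Conversely, a twisted $1$-form without zeros in codimension one defines a distribution whose singular scheme is its zero scheme.

\section{Distributions of Higher Codimension on \texorpdfstring{$\pn$}{Pn}}\label{sec:higher}

In this section we prove Theorem \ref{thmC}. The letter $\sF$ denotes a distribution on $\pn$ of codimension $q$, rank $k=n-q$ and degree $d$, with singular scheme $Z$. We set $r=\min\{q,k\}$ and use the affine coordinates $z_l=x_l/x_0$.

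\subsection{Foliations by Curves and Split Distributions}
Lemma \ref{lem:key} also applies to $\tpn(-1)$, which is globally generated and has top Chern number $1$. This leads to the following bounds.

\begin{prop}\label{prop:split}
\leavevmode
\begin{enumerate}
\item If $T_\sF$ is a direct sum of line bundles, then $\alpha(Z)\geq d/k+1$.
\item If $N_\sF^{\vee\vee}$ is a direct sum of line bundles, then $\alpha(Z)\geq(d+1)/q$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i) let $\mathcal{G}$ be the image of $\Omega^1_\pn\to T_\sF^\vee$, so that $\mathcal{G}^{\vee\vee}=T_\sF^\vee$. In case (ii) let $\mathcal{G}=N_\sF$. Let $p$ be the rank of $\mathcal{G}$. In a local trivialization of $\det\mathcal{G}$, the ideal $\iz$ is generated by the functions $\det(g_1,\dots,g_p)$, where the $g_i$ are local sections of $\mathcal{G}$. For a local section $s$ of $\mathcal{G}^{\vee\vee}$, Cramer's rule reads
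\[
\det(g_1,\dots,g_p)\,s=\sum_{i=1}^p\det(g_1,\dots,g_{i-1},s,g_{i+1},\dots,g_p)\,g_i .
\]
The coefficients on the right are regular outside $Z$, hence everywhere. Thus $\iz\cdot\mathcal{G}^{\vee\vee}\subset\mathcal{G}$. It follows that $H^0(\mathcal{G}(\alpha(Z)-m))\neq0$ whenever $\oo_\pn(m)$ is a summand of $\mathcal{G}^{\vee\vee}$.

In case (i) we have $c_1(\mathcal{G})=d-k$, so we may take $m\geq d/k-1$. The sheaf $\mathcal{G}(1)$ is a torsion free quotient of the dual of $\tpn(-1)$, so it has no sections by Lemma \ref{lem:key}. Hence $\alpha(Z)\geq m+2\geq d/k+1$.

In case (ii) we have $c_1(\mathcal{G})=d+q+1$, so we may take $m\geq(d+1)/q+1$. The claim is trivial for $d=0$. For $d\geq1$, Theorem \ref{thm:vanishing} gives $\alpha(Z)\geq m-1\geq(d+1)/q$.
\end{proof}

If $k=1$ then $T_\sF$ is a line bundle. Together with \eqref{eq:upper} and Lemma \ref{lem:syz}, the proposition yields the next statement, which completes the proof of Theorem \ref{thmC}(i).

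\begin{coro}\label{cor:curves}
Every foliation by curves of degree $d$ on $\pn$ satisfies $\alpha(Z)=d+1$. If $d\geq1$, then $H^0(\tpn(d-1)\otimes\iz)\simeq\Tor^R_{n-1}(I(Z),\kappa)_{d+n}$.
\end{coro}

\subsection{Singular Schemes on Hypersurfaces of Low Degree}
The equality $\alpha(Z)=d+1$ fails already for $(n,q,d)=(4,2,1)$.

\begin{exem}
On $\pp^4$ consider
\[
\omega=(x_0dx_1-x_1dx_0+x_2dx_3-x_3dx_2)\wedge(x_1dx_2-x_2dx_1+x_3dx_4-x_4dx_3).
\]
Up to sign, its coefficients include $x_1^2$, $x_1x_2$, $x_3x_4-x_1x_2$, and $x_ix_3$ for $0\leq i\leq3$. They are coprime quadrics, so $d=1$. Their span contains $x_ix_3$ for every $i$, so $Z$ lies in the hyperplane $\{x_3=0\}$.
\end{exem}

Next we show that the difference $d-\alpha(Z)$ can grow linearly in $d$ whenever $r\geq2$, even for integrable distributions.

\begin{teo}\label{thm:foliations}
If $2\leq q\leq n-2$, there are codimension $q$ foliations on $\pn$ of arbitrarily large degree $d$ with $\alpha(Z)\leq\frac23d+n$.
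\end{teo}

\begin{proof}
On a torus $\mathbb{T}$ with coordinates $u_1,\dots,u_k,v_1,\dots,v_q$, consider the closed forms
\[
\beta_1=dv_1+du_1+\dots+du_k,\qquad\beta_2=dv_2+du_1+\frac{du_2}{u_2},\qquad\beta_j=dv_j+du_1\quad(3\leq j\leq q).
\]
Write $\beta_j/v_j=dv_j/v_j+\sum_iA_{ji}\,du_i/u_i$. The $q\times k$ matrix $A$ has exactly $n$ nonzero entries:
\[
A_{1i}=\frac{u_i}{v_1}\quad(1\leq i\leq k),\qquad A_{j1}=\frac{u_1}{v_j}\quad(2\leq j\leq q),\qquad A_{22}=\frac1{v_2}.
\]
Call them $w_1,\dots,w_n$. The group that they generate contains $v_2$, then $u_1$, then all the $v_j$, and then all the $u_i$. So they form a basis of the character group of $\mathbb{T}$. The upper left $2\times2$ minor of $A$ is nonzero, and the nonzero entries lie in two rows and one column. Hence the generic rank $\rho$ of $A$ is $2$ or $3$.

Let $m$ be a positive integer invertible in $\kappa$, and let $D=\{x_0\cdots x_n=0\}$. Define an \'etale morphism $\psi\colon\pn\setminus D\to\mathbb{T}$ by $\psi^*w_l=z_l^m$. The closed forms $\psi^*\beta_j$ define a codimension $q$ foliation $\sF$ on $\pn$. It is given by the rational $q$-form
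\[
\Theta=\psi^*\Big(\frac{\beta_1}{v_1}\wedge\dots\wedge\frac{\beta_q}{v_q}\Big)=\sum_{|I|=q}p_I\,\frac{dz_I}{z_I}.
\]
The pullbacks of the $du_i/u_i$ and the $dv_j/v_j$ form a basis of the $\kappa$-span of the $dz_l/z_l$. Therefore the $p_I$ have the same $\kappa$-span $W$ as the minors of $\psi^*A$ of all sizes, including the empty minor $1$. A minor of size $i$ is homogeneous of degree $im$ in $z_1,\dots,z_n$. In particular $W$ contains $1,z_1^m,\dots,z_n^m$, and the largest degree of an element of $W$ is $\rho m$.

The bundle $\Omega^q_\pn(\log D)$ is trivial, with basis the $dz_I/z_I$. Thus $\Theta'=x_0^{\rho m}\Theta$ is a section of $\Omega^q_\pn(\log D)(\rho m)$. The ideal $\mathcal{J}$ of its zero scheme is generated by the forms $x_0^{\rho m}p$ with $p\in W$. Among them are $x_0^{\rho m}$ and a nonzero form in $x_1,\dots,x_n$, so this zero scheme has codimension at least two. The forms $x_0^{(\rho-1)m}x_l^m$, for $0\leq l\leq n$, are also among them. Hence
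\begin{equation}\label{eq:sat}
x_0^{(\rho-1)m}\in H^0\big(\mathcal{J}((\rho-1)m)\big).
\end{equation}

As a rational section of $\Omega^q_\pn(\rho m)$, the form $\Theta'$ has at most simple poles, all along $D$. It vanishes along no divisor, since $\Omega^q_\pn\subset\Omega^q_\pn(\log D)$. Let $g$ be the product of the coordinates along which it has a pole. Then $\omega=g\Theta'$ is regular and has no zeros in codimension one, so it is the twisted $q$-form of $\sF$. Therefore
\[
d+q+1=\rho m+\deg g,\qquad0\leq\deg g\leq n+1 .
\]
Locally, the coefficients of $\omega$ in a frame of $\Omega^q_\pn(\log D)$ are $\oo_\pn$-linear combinations of its coefficients in a frame of $\Omega^q_\pn$. This shows that $g\mathcal{J}\subset\iz$. By \eqref{eq:sat}, the form $g\,x_0^{(\rho-1)m}$ belongs to $I(Z)$, and its degree is $d+q+1-m$. Since $3m\geq\rho m\geq d-k$ and $k\geq2$, we obtain
\[
\alpha(Z)\leq d+q+1-\frac{d-k}3\leq\frac23d+n .
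\]
Finally, $d\geq2m-q-1$ tends to infinity with $m$.
\end{proof}

Without integrability we can choose the matrix $A$ freely, and the initial degree drops further. The next result completes the proof of Theorem \ref{thmC}(ii).

\begin{prop}\label{prop:generic}
If $r\geq2$ and $n\geq4r-4$, there are codimension $q$ distributions on $\pn$ of arbitrarily large degree $d$ with $\alpha(Z)\leq\lceil(d+1)/r\rceil$.
\end{prop}

\begin{proof}
The $q\times k$ matrices of rank at most $r-2$ form a cone of codimension
\[
(q-r+2)(k-r+2)=2(n-2r+2)\geq n .
\]
So a general $q\times k$ matrix $A(z)$ of linear forms in $z_1,\dots,z_n$ has generic rank $r$, and has rank at least $r-1$ at every $z\neq0$. For $m\geq1$, let $\sF$ be the distribution defined by
\[
\Theta=\bigwedge_{j=1}^q\Big(dz_{k+j}+\sum_{i=1}^kA_{ji}(z_1^m,\dots,z_n^m)\,dz_i\Big)=\sum_{|I|=q}p_I\,dz_I .
\]
Up to sign, the $p_I$ are the minors of all sizes of $A(z_1^m,\dots,z_n^m)$, including $1$. Their largest degree is $rm$. Since $\Theta$ has no zeros on the chart $\{x_0=1\}$, we may scale the form \eqref{eq:form} so that it restricts to $\Theta$ there. Then $F_I=x_0^{d+1}p_I$ for $0\notin I$, and so $d+1\geq rm$. On the other hand, $dz_I$ has a pole of order $q+1$ at infinity. Thus $x_0^{rm+q+1}\Theta$ is a regular twisted form, and $d\leq rm$.

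Set $a=d+1-(r-1)m$. For both possible values of $d$ we have $a=\lceil(d+1)/r\rceil$. The coefficients $F_I$ that come from the minors of sizes $0$ and $r-1$ are, up to sign, the products of $x_0^a$ with $x_0^{(r-1)m}$ and with the minors of size $r-1$ of $A(x_1^m,\dots,x_n^m)$. These latter forms have no common zero on $\pn$. Therefore $x_0^a\in I(Z)$.
\end{proof}

\begin{rem}\label{rem:sharp}
Suppose that $k=r$ in the previous proof. The vector fields
\[
x_0^m\frac{\partial}{\partial x_i}-\sum_{j=1}^qA_{ji}(x_1^m,\dots,x_n^m)\frac{\partial}{\partial x_{k+j}},\qquad1\leq i\leq k,
\]
are tangent to $\sF$. They are independent modulo ${\rm rad}$ where $x_0\neq0$, and also at a general point of $\{x_0=0\}$. Since $T_\sF$ is reflexive, they give an isomorphism $\oo_\pn(1-m)^{\oplus k}\simeq T_\sF$. Thus $d=km$ and $\alpha(Z)\leq d/k+1$. So Proposition \ref{prop:split}(i) is optimal for every $k$ and every $n\geq4k-4$.
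\end{rem}

\subsection{A Linear Lower Bound}
It remains to prove Theorem \ref{thmC}(iii). To this end we apply the result of Appendix \ref{apdx} to the Gauss map of $\sF$ in a suitable affine chart.

\begin{teo}\label{thm:linear}
Every distribution on $\pn$ satisfies $\alpha(Z)\geq(24r)^{-r-1}(d+1)$.
\end{teo}

\begin{proof}
Choose coordinates so that $H=\{x_0=0\}$ passes through a point outside $Z$ and does not contain the tangent space of $\sF$ at that point. The pullback of the form \eqref{eq:form} to $H$ is then nonzero. So $x_0$ does not divide all the $F_I$ with $0\notin I$.

Let $\mathcal{J}$ be the ideal sheaf generated by these $F_I$. For $J\subset\{1,\dots,n\}$ with $|J|=q-1$, the relation $\iota_{\rm rad}\,\omega=0$ gives
\[
x_0F_{\{0\}\cup J}=\sum_{i\geq1,\ i\notin J}\pm\,x_iF_{\{i\}\cup J}.
\]
Hence $x_0\iz\subset\mathcal{J}$. It follows that the $F_I$ with $0\notin I$ are coprime, and that $H^0(\mathcal{J}(\alpha(Z)+1))\neq0$. These forms of degree $d+1$ are the Pl\"ucker coordinates of the conormal space of $\sF$ at a general point, viewed as a $q$-dimensional subspace of $\langle dz_1,\dots,dz_n\rangle=\kappa^n$. Proposition \ref{prop:grass} now gives
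\[
2\alpha(Z)\geq\alpha(Z)+1\geq\frac{d+1}{4r(24r)^r},
\]
which implies the claim.
\end{proof}

\begin{rem}
We do not know whether every distribution satisfies $\alpha(Z)\geq(d+1)/r$. This holds for $r=1$, and more generally when one of $T_\sF$ and $N_\sF^{\vee\vee}$ is a sum of $r$ line bundles. By Proposition \ref{prop:generic}, it would be optimal for $n\geq4r-4$.
\end{rem}

\appendix
\section{Rational Maps to Grassmannians}\label{apdx}

Let $G$ be the Grassmannian of $q$-dimensional subspaces of $\kappa^n$, where $1\leq q\leq n-1$, and let $r=\min\{q,n-q\}$. Consider the universal quotient bundle and the dual of the universal subbundle. Call them $\mathcal{A}$ and $\mathcal{B}$, in such an order that $\mathcal{A}$ has rank $r$. Then
\begin{equation}\label{eq:whitney}
c(\mathcal{A}^\vee)\,c(\mathcal{B})=1 .
\end{equation}
Tango \cite{Ta} proved that every morphism $\pn\to G$ is constant. Indeed, \eqref{eq:whitney} pulls back to a factorization of $1$ into polynomials in one variable. For a rational map this factorization holds up to an error, which we bound by the degree of any hypersurface containing the base scheme.

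\begin{prop}\label{prop:grass}
Let $\phi\colon\pn\dashrightarrow G$ be a rational map whose Pl\"ucker coordinates are coprime forms of degree $e\geq1$, and let $\mathcal{J}$ be the ideal sheaf that they generate. If $H^0(\mathcal{J}(s))\neq0$, then
\[
s\geq\frac{e}{4r(24r)^r}.
\]
\end{prop}

We may assume that $\delta:=s/e\leq1$. Let $\pi\colon Y\to\pn$ be the blow-up of $\mathcal{J}$, and write $\phi\colon Y\to G$ also for the induced morphism. Let $h$ be the pullback to $Y$ of the hyperplane class, and let $\lambda$ be the Pl\"ucker class of $G$. For $\sigma\in A^i(G)$ with $i\leq n$, set
\[
\langle\sigma\rangle=e^{-i}\int_Y\phi^*\sigma\cdot h^{n-i}.
\]
Then $\langle1\rangle=1$, and $\langle\lambda\rangle=1$ because a general line misses the base scheme.

We use the part of Kleiman's theorem \cite[Theorem 2(i)]{Kl} that holds in any characteristic: under a morphism from a variety to $G$, the preimage of a general translate of a subvariety is empty or of the expected codimension. It implies that products of effective classes on $G$ are effective, and that their pullbacks have nonnegative degree on effective cycles of $Y$.

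\begin{lema}\label{lem:bezout}
Let $\sigma\in A^i(G)$ and $\tau\in A^j(G)$ be effective classes with $i+j\leq n$. Then
\[
0\leq\langle\sigma\tau\rangle\leq\langle\sigma\rangle\langle\tau\rangle
\qquad\text{and}\qquad
\langle\lambda^i\tau\rangle\geq(1-\delta)^i\langle\tau\rangle .
\]
\end{lema}

\begin{proof}
We have $\phi^*\oo_G(1)=(\mathcal{J}\cdot\oo_Y)\otimes\pi^*\oo_\pn(e)$. A nonzero section of $\mathcal{J}(s)$ therefore shows that $\phi^*\lambda-(e-s)h$ is the class of an effective divisor. For $j<n$, intersecting it with $\phi^*\tau\cdot h^{n-j-1}$ gives $\langle\lambda\tau\rangle\geq(1-\delta)\langle\tau\rangle$. The last inequality follows by induction on $i$.

For the others we may assume that $\sigma$ and $\tau$ are the classes of subvarieties $V$ and $V'$, which we replace by general translates. Let $E\subset Y$ be the exceptional divisor. By Kleiman's theorem, $V$ and $V'$ meet properly, and the preimages of $V$, $V'$ and $V\cap V'$ have the expected codimension both in $Y$ and in $E$. Hence $\phi^*\sigma$, $\phi^*\tau$ and $\phi^*(\sigma\tau)$ are represented by effective cycles $C$, $C'$ and $C''$ supported on these preimages, with no component inside $E$. On the smooth open set $Y\setminus E\subset\pn$, the cycles $C$ and $C'$ meet properly, and $C''=C\cdot C'$ there.

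Thus $\pi_*C''$ consists of proper components of the intersection of $\pi_*C$ and $\pi_*C'$ in $\pn$, counted with their intersection multiplicities. By the refined B\'ezout theorem \cite[Theorems 12.2 and 12.3]{Fu}, the rest of this intersection makes a nonnegative contribution to the product of the degrees. Therefore $0\leq\deg\pi_*C''\leq\deg\pi_*C\cdot\deg\pi_*C'$, and we divide by $e^{i+j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grass}]
For $0\leq i\leq r$ and $0\leq j\leq n-r$, put
\[
a_i=\langle c_i(\mathcal{A})\rangle,\qquad b_j=\langle c_j(\mathcal{B})\rangle,\qquad\varepsilon_{ij}=a_ib_j-\langle c_i(\mathcal{A})c_j(\mathcal{B})\rangle .
\]
The classes $c_i(\mathcal{A})$ and $c_j(\mathcal{B})$ are special Schubert classes, and $\lambda^i-c_i(\mathcal{A})$ is effective by Pieri's formula. Lemma \ref{lem:bezout} gives $\varepsilon_{ij}\geq0$, $\langle\lambda^i\rangle\leq1$ and
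\[
(1-\delta)^ib_j\leq\langle\lambda^ic_j(\mathcal{B})\rangle\leq\langle c_i(\mathcal{A})c_j(\mathcal{B})\rangle+(1-a_i)b_j=b_j-\varepsilon_{ij}.
\]
Consequently
\begin{equation}\label{eq:eps}
0\leq\varepsilon_{ij}\leq i\,\delta\,b_j .
\end{equation}
Consider the real polynomials $a(t)=\sum_ia_i(-t)^i$ and $b(t)=\sum_jb_jt^j$. Since $i+j\leq n$ in all terms of their product, \eqref{eq:whitney} yields
\begin{equation}\label{eq:error}
u(t):=a(t)b(t)-1=\sum_{i=1}^r(-t)^i\sum_j\varepsilon_{ij}t^j .
\end{equation}

We now choose a circle in $\mathbb{C}$ which surrounds a root of $a$ and on which $a$ is not too small. Write $a(t)=\prod_{l=1}^r(1-\mu_lt)$ with $\mu_l\in\mathbb{C}$. As $\sum\mu_l=a_1=1$, the polynomial $a$ has a root $t_0$ with $|t_0|\leq r$. The real polynomial $g(x)=\prod_l(1-|\mu_l|x)$ has degree at most $r$. By the extremal property of the Chebyshev polynomial $T_r$,
\[
1=|g(0)|\leq T_r(3)\max_{[2r,4r]}|g|\leq6^r\max_{[2r,4r]}|g| .
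\]
So there is $x\in[2r,4r]$ such that $|a(t)|\geq|g(x)|\geq6^{-r}$ whenever $|t|=x$.

Let $\|\cdot\|$ be the $L^2$ norm on this circle, normalized so that $\|\sum f_jt^j\|^2=\sum|f_j|^2x^{2j}$. Since $u(0)=0$, $u(t_0)=-1$ and $|t_0|\leq x/2$, we have
\[
1=|u(t_0)|\leq\sum_{j\geq1}2^{-j}\|u\|=\|u\| .
\]
Hence $\|b\|\leq6^r\|ab\|\leq6^r(1+\|u\|)\leq2\cdot6^r\|u\|$. Combining this with \eqref{eq:eps} and \eqref{eq:error}, we get
\[
\|u\|\leq\delta\,\|b\|\sum_{i=1}^ri\,x^i\leq2r(4r)^r\delta\,\|b\|\leq4r(24r)^r\delta\,\|u\| .
\]
Therefore $4r(24r)^r\delta\geq1$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. \textbf{35} (1980), 50--112.

\bibitem{AC} C. Araujo and M. Corr\^ea, \emph{On degeneracy schemes of maps of vector bundles and applications to holomorphic foliations}, Math. Z. \textbf{276} (2014); arXiv:1207.5009.

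\bibitem{CCJ} O. Calvo-Andrade, M. Corr\^ea and M. Jardim, \emph{Codimension one holomorphic distributions on the projective three-space}, Int. Math. Res. Not. IMRN (2020), no. 23.

\bibitem{CO} A. Campillo and J. Olivares, \emph{Polarity with respect to a foliation and Cayley--Bacharach theorems}, J. Reine Angew. Math. \textbf{534} (2001), 95--118.

\bibitem{CJM} M. Corr\^ea, M. Jardim and A. Muniz, \emph{Moduli of distributions via singular schemes}, Math. Z. \textbf{301} (2022); arXiv:2010.02382.

\bibitem{FP} T. Fassarella and J. V. Pereira, \emph{On the degree of polar transformations. An approach through logarithmic foliations}, Selecta Math. (N.S.) \textbf{13} (2007); arXiv:0705.1867.

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GJM} H. Galeano, M. Jardim and A. Muniz, \emph{Codimension one distributions of degree $2$ on the three-dimensional projective space}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:2102.09273.

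\bibitem{GK} X. G\'omez-Mont and G. Kempf, \emph{Stability of meromorphic vector fields in projective spaces}, Comment. Math. Helv. \textbf{64} (1989), 462--473.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES \textbf{17} (1963).

\bibitem{Kl} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Ko} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990), 235--268.

\bibitem{Mu} A. Muniz, \emph{$p$-forms from syzygies}, arXiv:2212.11845.

\bibitem{Ta} H. Tango, \emph{On $(n-1)$-dimensional projective spaces contained in the Grassmann variety $Gr(n,1)$}, J. Math. Kyoto Univ. \textbf{14} (1974), 415--460.

\end{thebibliography}

\end{document}
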